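# Conservation, entropy stability and pressure equilibrium for compressible multicomponent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conservative schemes for mixtures of ideal gases create spurious pressure oscillations at moving material interfaces. We determine when this can be avoided. First, unless all species have the same adiabatic exponent, no discretization on a fixed mesh is at once conservative, entropy stable and pressure equilibrium preserving. This holds for any stencil, order, limiter or time integrator. Second, if only the conservation of total energy is dropped, the remaining properties are compatible if and only if the numbers $\sqrt{\gamma_\alpha/(\gamma_\alpha-1)}$ lie in an interval of length one. In that range we construct an explicit finite volume scheme on unstructured meshes that has them all. It also preserves positivity, the bounds on the mass fractions and the minimum of the entropy. Third, this scheme does not compute wrong shocks. For uniformly bounded numerical solutions in one dimension, its total energy defect is $O(h^{1/2})$ whatever the shock strengths, and this rate is sharp. A Lax–Wendroff theorem follows, which extends to any dimension for limits of bounded variation.

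## 1 Introduction

Simulations of high-speed flows of gas mixtures must capture shocks and material interfaces with the same scheme. Shocks call for conservation and for an entropy inequality. Interfaces call for the preservation of *pressure equilibrium*: a flow with uniform pressure and velocity is simply translated, so both should stay uniform. Marmignon, Naddei and Renac [20] used the energy relaxation of Coquel and Perthame [9] to build conservative, entropy stable and positive schemes for mixtures in thermal nonequilibrium. Pressure equilibrium is not among the properties they obtain. Its failure for the usual conservative schemes has been known for thirty years [1, 2, 16], and Gouasmi, Duraisamy and Murman [12] observed it for entropy stable fluxes.

Two kinds of remedy have been developed. The first keeps conservation. Conservative semi-discretizations that preserve pressure equilibrium are given in [7, 8, 10], but they do not combine exact equilibrium with an entropy inequality. Two partial obstructions are known. Klein [17] characterized the single-component fluids that admit a semi-discrete two-point flux preserving equilibrium. Cai, Wu and Qiu [6] showed that a conservative sharp-interface scheme cannot preserve equilibrium under all small perturbations of the tracked interface. Neither result covers general shock-capturing schemes for mixtures.

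The second remedy gives up some conservation, as in the primitive, quasi-conservative and double-flux methods [1, 2, 16, 19] and in the energy correction of Jenny, Müller and Thomann [15]. Nonconservative schemes may converge to wrong solutions [14], and Gallouët, Hérard and Seguin [11] saw this happen for such corrections with complex equations of state. For ideal mixtures the reported errors are small, but we know of no proof that they vanish in the presence of shocks. The recent convergence analysis [3] concerns conservative schemes.

This work addresses both remedies for mixtures of calorically perfect gases, including the model of [20]. We show that the first cannot be made entropy stable. The proof uses only the global balances of the conserved quantities and of the entropy. It rests on a common tangent construction, like the one for phase equilibria, applied on an isobar.

We then find exactly when the second remedy can be made entropy stable, and we justify it. As in [15], our scheme corrects the total energy only. Its energy defect is a covariance between composition and temperature. Shocks dissipate entropy but do not mix the species, and this makes the defect vanish in the limit. As in the classical Lax–Wendroff theorem [18], this last part assumes uniform bounds on the numerical solution. The other results need no such assumption.

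Section 2 describes the model and the convexity of its entropy. Section 3 lists the properties sought and states which of them are compatible. The obstructions are proved in Section 4, and the scheme is analyzed in Section 5. Section 6 gives examples and treats the vibration energies. Section 7 concludes.

## 2 Model problem

### 2.1 Governing equations and thermodynamic model

We consider $n_s$ species in $d$ space dimensions:

$$
\partial_t\mathbf u+\nabla\cdot\mathbf f(\mathbf u)=0,\qquad 
\mathbf u=\begin{pmatrix}\boldsymbol\rho\\ \rho\mathbf v\\ \rho E\end{pmatrix},\qquad 
\mathbf f(\mathbf u)=\begin{pmatrix}\boldsymbol\rho\,\mathbf v^\top\\ \rho\mathbf v\mathbf v^\top+p\mathbf I\\ (\rho E+p)\mathbf v^\top\end{pmatrix}. \tag{2.1}
$$

Here $\boldsymbol\rho=(\rho_\alpha)$ are the partial densities, $\rho=\sum_\alpha\rho_\alpha=1/\tau$, $\mathbf Y=\boldsymbol\rho/\rho$ and $E=e+\frac12|\mathbf v|^2$. Species $\alpha$ has gas constant $r_\alpha>0$ and adiabatic exponent $\gamma_\alpha>1$. Its molar heat capacities, in units of the universal gas constant, are

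$$
c_\alpha=\frac1{\gamma_\alpha-1},\qquad k_\alpha=c_\alpha+1=\frac{\gamma_\alpha}{\gamma_\alpha-1}.
$$

Set $z_\alpha=r_\alpha\rho_\alpha$ and $z=\sum_\alpha z_\alpha$, so that $X_\alpha=z_\alpha/z$ are the mole fractions. The species share one temperature $T$, and

$$
p=zT,\qquad \rho e=c\,p,\qquad c=\sum_\alpha X_\alpha c_\alpha .
$$

The quantities $z$ and $cz$ are linear in $\boldsymbol\rho$. The set of states is $\Omega^a=\{\rho_\alpha\ge0,\ \rho>0,\ e>0\}$.

### 2.2 Entropy pair

The entropy pair is $\eta=-\rho s$, $\mathbf q=\eta\mathbf v$, with

$$
\eta=\sum_\alpha z_\alpha(\ln z_\alpha-c_\alpha\ln T)-\sum_\alpha s^0_\alpha\rho_\alpha=\eta_1(\boldsymbol\rho)-cz\ln p. \tag{2.2}
$$

The constants $s_\alpha^0$ are arbitrary, and $\eta_1$ is the entropy on the isobar $p=1$. Two conditions on the species will appear:

$$
\sqrt{k_{\max}}-\sqrt{k_{\min}}\le1, \tag{2.3}
$$

$$
\sqrt{c_{\max}}-\sqrt{c_{\min}}\le1. \tag{2.4}
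$$

The second implies the first. Both hold for mixtures of monoatomic and diatomic gases, where $c_\alpha\in\{\frac32,\frac52\}$. For air ($\gamma=1.4$) mixed with a gas of smaller exponent $\gamma$, (2.3) requires $\gamma\ge1.138\ldots$, which excludes SF$_6$.

**Proposition 2.1.** *The entropy $\eta$ is convex in $\mathbf u$. Under (2.3), $\eta_1$ is convex in $\boldsymbol\rho$. Under (2.4), $\eta$ is convex in $(\boldsymbol\rho,p)$.*

*Proof.* Up to linear terms, $\eta=\sum z_\alpha\ln z_\alpha+cz\ln(cz/\rho e)$. The function $x\ln(x/y)$ is convex and decreases in $y$, and $\rho e$ is concave in $\mathbf u$. This gives the first claim.

For the others we may assume by continuity that all $\rho_\alpha>0$. The second derivative of (2.2) in the direction $\delta z_\alpha=z_\alpha y_\alpha$, $\delta p=py$ equals

$$
z\big[\bar y^2+c(\bar y-y)^2+2(\bar y-y)\operatorname{Cov}(c_\alpha,y_\alpha)+\operatorname{Var}(y_\alpha)\big],
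$$

where the mean $\bar y$ of the $y_\alpha$, the variance and the covariance refer to the probabilities $X_\alpha$. By Cauchy–Schwarz this is nonnegative if $\operatorname{Var}(c_\alpha)\le c$. When $y=0$, it is enough that $\operatorname{Var}(c_\alpha)\le c+1$.

A random variable in $[a,b]\subset(0,\infty)$ with mean $m$ has variance at most $(b-m)(m-a)\le m(\sqrt b-\sqrt a)^2$. Apply this to $c_\alpha$ and to $k_\alpha$. ∎

## 3 Finite volume method

Let $\kappa$ denote the cells of a fixed polyhedral mesh. A face $e$ of $\kappa$ has outward unit normal $\mathbf n_e$ and separates $\kappa$ from $\kappa_e^+$. A conservative update reads

$$
\mathbf U_\kappa^{n+1}=\mathbf U_\kappa^n-\frac{\Delta t}{|\kappa|}\sum_{e\in\partial\kappa}|e|\,\mathbf h_e. \tag{3.1}
$$

The flux $\mathbf h_e$ depends on finitely many cell values. It changes sign when seen from $\kappa_e^+$, and it equals $\mathbf f(\mathbf u)\cdot\mathbf n_e$ when these values all equal $\mathbf u$. We ask for the following properties under a CFL condition.

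- **(i)** The partial densities and the momentum are updated as in (3.1).
- **(ii)** The total energy is updated as in (3.1).
- **(iii)** The scheme is entropy stable: $\eta(\mathbf U^{n+1}_\kappa)\le\eta(\mathbf U_\kappa^n)-\frac{\Delta t}{|\kappa|}\sum_e|e|Q_e$, with a flux $Q_e$ that is conservative and consistent with $\mathbf q$ in the same sense.
- **(iv)** The solution stays in $\Omega^a$.
- **(v)** Each new mass fraction lies between the extreme old values in the stencil.
- **(vi)** The new specific entropy is at least the smallest old value in the stencil.
- **(vii)** If the pressure and the velocity are uniform, they keep their values.

The schemes of [20] are designed for (i)–(vi). The next theorem says when (vii) can be added.

**Theorem 3.1.**

1. *A scheme with properties (i)–(vii) exists if and only if all the $\gamma_\alpha$ are equal.*
2. *A scheme with properties (i) and (iii)–(vii) exists if and only if (2.3) holds.*

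*In both statements, nonexistence uses neither (v) nor any regularity of the fluxes, and it uses only one of (iii) and (vi).*

Nonexistence follows from Theorems 4.2 and 4.3 and Corollary 4.4, applied to one time step with $0<|v_0|\Delta t<h$. Existence follows from Theorem 5.1 and Section 6.1.

## 4 Obstructions to pressure equilibrium

### 4.1 Global balances

Let $d=1$, and let $\mathbf u_L,\mathbf u_R$ have the same pressure $p_0$ and the same velocity $v_0$. Take $\mathbf U_j^0=\mathbf u_L$ for $j<0$ and $\mathbf U^0_j=\mathbf u_R$ for $j\ge0$, and let $\mathbf U_j\in\Omega^a$ be the computed values at some time $t$. They carry fixed weights $\omega_j$ with $\inf\omega_j>0$. These are the cell sizes, or the quadrature weights of a nodal method.

For such states $\mathbf f(\mathbf u_L)-\mathbf f(\mathbf u_R)=v_0(\mathbf u_L-\mathbf u_R)$. Summing (i)–(iii) over cells and time steps therefore gives

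$$
\sum_j\omega_j(\mathbf U_j-\mathbf U_j^0)=v_0t\,(\mathbf u_L-\mathbf u_R), \tag{4.1}
$$

$$
\sum_j\omega_j\big(\eta(\mathbf U_j)-\eta(\mathbf U_j^0)\big)\le v_0t\,\big(\eta(\mathbf u_L)-\eta(\mathbf u_R)\big). \tag{4.2}
$$

We use nothing else about the scheme. The series are assumed to converge absolutely, and they are finite sums for explicit schemes. Implicit and semi-discrete schemes are thus covered as soon as their tails are summable.

The interfaces we need come from the following lemma, which is proved in Appendix A.

**Lemma 4.1.** *Let $k_A,k_B>1$ and $g_i(T)=a_iT^{k_i}e^{-\beta_iT}$ with $a_i,\beta_i>0$, for $i=A,B$. Say that $G=g_A+g_B$ is tangent at $T_-<T_+$ if $G\le1$ on $(0,\infty)$, with equality exactly at $T_\pm$, and if $G''(T_\pm)<0$ and $g_A(T_-)\ne g_A(T_+)$.*

1. *For any $0<T_-<T_+$, there are coefficients with $k_A/\beta_A<k_B/\beta_B$ for which $G$ is tangent at $T_\pm$.*
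2. *If $\sqrt{k_B}-\sqrt{k_A}>1$, there are coefficients with $\beta_A=\beta_B$ for which $G$ is tangent at some $T_\pm$.*

### 4.2 Impossibility theorems

When $z_L\neq z_R$, define

$$
\xi_j=\frac{z(\mathbf U_j)-z_R}{z_L-z_R},\qquad d_j=\min\big(1,|\xi_j|,|\xi_j-1|\big).
$$

The sum $\sum_j\omega_jd_j^2$ measures the numerical thickness of the interface.

**Theorem 4.2.** *Suppose that the $\gamma_\alpha$ are not all equal. For every $p_0>0$, every $v_0$ and all temperatures $T_L\ne T_R$, there are compositions of $\mathbf u_L,\mathbf u_R$ and a constant $K>0$ such that (4.1) and (4.2) imply*

$$
\sum_j\omega_j|p(\mathbf U_j)-p_0|\ge K\sum_j\omega_jd_j^2. \tag{4.3}
$$

*In particular, the pressure cannot be equal to $p_0$ everywhere unless $v_0t$ is a finite sum of terms $\pm\omega_j$. If $\omega_j=h$ and at most $J$ values differ from the initial data, then*

$$
\max_j|p(\mathbf U_j)-p_0|\ge \frac{K}{J^2}\operatorname{dist}\Big(\frac{v_0t}h,\mathbb Z\Big)^2. \tag{4.4}
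$$

The constant $K$ depends only on the gases and on the two states. By (4.4), the pressure error after one step of an explicit scheme does not decrease under mesh refinement at a fixed CFL number.

**Theorem 4.3.** *Suppose that (2.3) fails. For every $p_0>0$ and every $v_0$ there are states $\mathbf u_L,\mathbf u_R$ for which the same conclusions hold when (4.1) is assumed for the partial densities only.*

*Proof of Theorems 4.2 and 4.3.* For Theorem 4.2, pick species with $c_A>c_B$ and use part 1 of Lemma 4.1 with $\{T_-,T_+\}=\{T_L,T_R\}$. Then $\beta_A>\beta_B$. For Theorem 4.3, pick species with $k_A=k_{\min}$ and $k_B=k_{\max}$, and use part 2. In both cases we can write

$$
\beta_i=\theta c_i+b\qquad(i=A,B),
$$

with $\theta>0$ in the first case and $\theta=0$ in the second.

Give $\mathbf u_L$ the mole fractions $X_i=g_i(T_L)$ and $\mathbf u_R$ the mole fractions $X_i=g_i(T_R)$. They sum to one because $G(T_\pm)=1$. The other species are absent initially. By (4.1) and nonnegativity, they are absent from every $\mathbf U_j$.

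*Step 1: a modified entropy.* Let

$$
\Phi=\eta+\theta\Big(\rho E-v_0\rho v+\tfrac12v_0^2\rho\Big)+\sum_{i=A,B}\big(s_i^0-r_i\ln(p_0a_i)\big)\rho_i+bp_0 .
$$

Substituting $z_i=X_ip/T$ and $bp_0=bzT-b(p-p_0)$ gives

$$
\Phi=z\sum_iX_i\ln\frac{X_i}{g_i(T)}+z\ln\frac p{p_0}-b(p-p_0)+\frac\theta2\rho(v-v_0)^2. \tag{4.5}
$$

Hence $\Phi(\mathbf u_L)=\Phi(\mathbf u_R)=0$. The difference $\Phi-\eta$ is affine in $\mathbf u$, and it involves only the partial densities when $\theta=0$. So (4.1) and (4.2) yield

$$
\sum_j\omega_j\Phi(\mathbf U_j)\le0. \tag{4.6}
$$

*Step 2: a lower bound.* By Jensen's inequality,

$$
\sum_iX_i\ln\frac{X_i}{g_i(T)}\ge L(T):=-\ln G(T)\ge0 .
$$

Let $k=\min(k_A,k_B)>1$ and $p'=p_0G(T)^{1/k}\le p_0$. Then

$$
z\Big(\frac Lk+\ln\frac p{p_0}\Big)=\frac pT\ln\frac p{p'}\ge\frac{p-p'}T\ge-\frac{G(T)^{1/k}}T\,|p-p_0| .
$$

The last inequality is clear if $p\ge p'$. Otherwise it follows from $1-p/p'\le1-p/p_0$. Since $G^{1/k}/T$ is bounded on $(0,\infty)$, (4.5) gives

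$$
\Phi+C|p-p_0|\ge\Big(1-\frac1k\Big)zL(T). \tag{4.7}
$$

The zeros $T_L,T_R$ of $L$ are nondegenerate, and $L(T)/T$ stays away from zero as $T\to0$ and as $T\to\infty$. Thus, for some $K'>0$,

$$
\frac{L(T)}T\ge K'\min\Big(1,\ \Big|\frac1T-\frac1{T_L}\Big|^2,\ \Big|\frac1T-\frac1{T_R}\Big|^2\Big).
$$

If $|p-p_0|\le p_0/2$, we have $zL\ge p_0L/(2T)$ and $|z-z_L|\le\frac32p_0|T^{-1}-T_L^{-1}|+|p-p_0|/T_L$, and likewise for $R$. If $|p-p_0|>p_0/2$, we use $d_j\le 1$. In both cases

$$
d_j^2\le C\big(zL(T)+|p-p_0|\big)\quad\text{at }\mathbf U_j.
$$

Together with (4.6) and (4.7), this proves (4.3).

*Step 3: counting cells.* Since $z$ is linear in $\boldsymbol\rho$, (4.1) gives

$$
\sum_j\omega_j(\xi_j-\xi_j^0)=v_0t,\qquad \xi_j^0\in\{0,1\}.
$$

If the pressure is equal to $p_0$ everywhere, (4.3) forces $\xi_j\in\{0,1\}$. Then $v_0t$ is a finite sum of terms $\pm\omega_j$.

If $\omega_j=h$, the same identity and $d_j\ge\operatorname{dist}(\xi_j,\mathbb Z)$ give

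$$
\sum_jd_j\ge\operatorname{dist}(v_0t/h,\mathbb Z). \tag{4.8}
$$

Then (4.4) follows from (4.3) by Cauchy–Schwarz. ∎

**Corollary 4.4.** *For any constants $s^0_\alpha$, there are states in Theorems 4.2 and 4.3 for which (4.2) may be replaced by $s(\mathbf U_j)\ge\min(s_L,s_R)$ for all $j$.*

*Proof.* Multiply $p_0$ by $\lambda$ and both temperatures by $\lambda'$, keeping the compositions. The construction is preserved, with $\beta_i$ replaced by $\beta_i/\lambda'$ and $a_i$ by $a_i(\lambda')^{-k_i}$. The specific entropy of each state changes by

$$
\frac z\rho\big((c+1)\ln\lambda'-\ln\lambda\big).
$$

Since $c_L\ne c_R$, these two linear forms in $(\ln\lambda',\ln\lambda)$ differ. We can therefore arrange $s_L=s_R=s_*$.

The function $\eta+s_*\rho$ then vanishes at $\mathbf u_L$ and $\mathbf u_R$, and it is nonpositive at every $\mathbf U_j$. Summing and using the conservation of mass gives (4.2). ∎

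The states above are mixtures. For a given stencil, the obstruction also applies to pure gases.

**Corollary 4.5.** *Let $c_A>c_B$, $J\ge1$ and $\nu>0$. Consider an interface between the pure gases $A$ and $B$, with $\omega_j=h$ and $\operatorname{dist}(v_0t/h,\mathbb Z)\ge\nu$. If $T_B/T_A$ is large enough, no family satisfying (4.1) and (4.2), with at most $J$ modified values, has pressure $p_0$ everywhere.*

*Proof.* By scaling, take $T_A=1$ and $T_B=R$. Set $g_i=(T/T_i)^{k_i}e^{k_i(1-T/T_i)}\le1$. Then $\theta>0$ and $\Phi$ vanishes at both pure states, so (4.6) holds. At pressure $p_0$, (4.5) gives

$$
\Phi\ge-p_0\frac{\ln G}T\ge-p_0\frac{\min(g_A,g_B)}T .
$$

The last term tends to zero uniformly in $T$ as $R\to\infty$, as one sees by treating $T\le\sqrt R$ and $T\ge\sqrt R$ separately.

By (4.8), some $d_j$ is at least $\nu/J$. For large $R$, the temperature of that cell satisfies $1/T\ge\nu/(2J)$ and $|1/T-1|\ge\nu/(2J)$. On this set $g_A$ stays away from $1$ and $g_B\to0$ uniformly. So $\Phi(\mathbf U_j)$ is bounded below by a positive constant independent of $R$, which contradicts (4.6) for large $R$. ∎

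*Remark 4.6.* Glimm's scheme escapes these results because it is not conservative. Moving meshes escape because their weights vary. Five-equation models [4] escape because their pressure depends on an additional unknown.

## 5 An asymptotically conservative scheme

We now give up (ii). The scheme is of Godunov type [13], with a modified averaging step.

### 5.1 Riemann solvers and cell averages

Let $\mathcal W(\xi;\mathbf u_L,\mathbf u_R,\mathbf n)\in\Omega^a$, with $\xi=x/t$, be an approximate Riemann solver. It equals $\mathbf u_L$ for $\xi<-S$ and $\mathbf u_R$ for $\xi>S$, and it is invariant under $(\xi,\mathbf u_L,\mathbf u_R,\mathbf n)\mapsto(-\xi,\mathbf u_R,\mathbf u_L,-\mathbf n)$. We assume three properties, which are checked on examples in Section 6.1.

- **(R1)** It is conservative: $\int_{-S}^S\mathcal W\,d\xi=S(\mathbf u_L+\mathbf u_R)+(\mathbf f(\mathbf u_L)-\mathbf f(\mathbf u_R))\cdot\mathbf n$.
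- **(R2)** There is a contact speed $\xi^\star\in[-S,S]$ with $\int_{-S}^{\xi^\star}\rho\,d\xi=\rho_L(S+\mathbf v_L\cdot\mathbf n)$. For $\xi<\xi^\star$ we have $\mathbf Y=\mathbf Y_L$ and $s\ge s_L$. For $\xi>\xi^\star$ we have $\mathbf Y=\mathbf Y_R$ and $s\ge s_R$.
- **(R3)** If $p_L=p_R$ and $\mathbf v_L=\mathbf v_R$, then $\mathcal W$ is the exact contact discontinuity.

Write $\mathcal W_e=\mathcal W(\cdot;\mathbf U_\kappa^n,\mathbf U^n_{\kappa_e^+},\mathbf n_e)$. For a function $\varphi$ of the state, set

$$
\langle\varphi\rangle=\varphi(\mathbf U_\kappa^n)+\frac{\Delta t}{|\kappa|}\sum_{e\in\partial\kappa}|e|\int_{-S}^0\big(\varphi(\mathcal W_e)-\varphi(\mathbf U^n_\kappa)\big)\,d\xi .
$$

We always assume the CFL condition $\Delta t\,S\,|\partial\kappa|/|\kappa|\le\frac12$, where $S$ bounds the wave speeds at the faces of $\kappa$. Then $\langle\cdot\rangle$ is the mean for a probability measure that gives weight at least $\frac12$ to $\mathbf U^n_\kappa$. This is the usual convex decomposition [21].

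Let $\varphi$ be a component of $\mathbf u$, with $\mathbf F$ the corresponding flux. Alternatively, let $\varphi=\rho g(\mathbf Y,s)$ with $g$ nonincreasing in $s$, and $\mathbf F=\varphi\mathbf v$. Since $\sum_e|e|\mathbf n_e=0$,

$$
\begin{aligned}
\langle\varphi\rangle&=\varphi(\mathbf U_\kappa^n)-\frac{\Delta t}{|\kappa|}\sum_e|e|H_e,\\
H_e&=\mathbf F(\mathbf U^n_\kappa)\cdot\mathbf n_e-\int_{-S}^0\big(\varphi(\mathcal W_e)-\varphi(\mathbf U^n_\kappa)\big)\,d\xi .
\end{aligned}\tag{5.1}
$$

Let $H_e^+$ be the same quantity seen from $\kappa_e^+$. By (R1) and (R2), the mass on the right of the contact is $\rho_R(S-\mathbf v_R\cdot\mathbf n)$. These two properties therefore give

$$
H_e+H_e^+\ge0, \tag{5.2}
$$

with equality for the components of $\mathbf u$ and for $\varphi=\rho g(\mathbf Y)$.

### 5.2 Definition and properties of the scheme

The partial densities and the momentum are averaged as usual:

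$$
\boldsymbol\rho^{n+1}_\kappa=\langle\boldsymbol\rho\rangle,\qquad(\rho\mathbf v)_\kappa^{n+1}=\langle\rho\mathbf v\rangle. \tag{5.3}
$$

The new value of $c$ is $\bar c=\langle cz\rangle/\langle z\rangle$. The kinetic energy lost in the averaging is

$$
D=\tfrac12\langle\rho|\mathbf v|^2\rangle-\frac{|\langle\rho\mathbf v\rangle|^2}{2\langle\rho\rangle}\ge0 .
$$

It remains to choose the pressure. Define

$$
p^c=\frac{\langle cp\rangle+D}{\bar c},\qquad p^a=\langle p\rangle+\frac D{\bar c},\qquad p^s=\exp\frac{\eta_1(\langle\boldsymbol\rho\rangle)-\langle\eta\rangle}{\langle cz\rangle}.
$$

The value $p^c$ is the pressure of $\langle\mathbf u\rangle$ and gives the conservative scheme. The value $p^a$ averages the pressure in place of the internal energy. By (2.2), $p^s$ is the smallest pressure for which the new entropy $\eta$ does not exceed $\langle\eta\rangle$. We set

$$
p_\kappa^{n+1}=\max(p^a,p^s). \tag{5.4}
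$$

**Theorem 5.1.** *The scheme (5.3)–(5.4) satisfies (i) and (iii)–(vi), and $p_\kappa^{n+1}$ lies between $p^a$ and $p^c$. Moreover:*

1. *under (2.3) it satisfies (vii);*
2. *under (2.4) it reduces to $p_\kappa^{n+1}=p^a$;*
3. *it coincides with the conservative scheme in $\kappa$ whenever $c$ takes the same value in $\kappa$ and its neighbors.*

*The choice $p_\kappa^{n+1}=p^a$ satisfies (i), (iv), (v) and (vii) for all mixtures.*

*Proof.* Property (i) follows from (5.1) and (5.2), and (iv) from $p^a>0$. By (R2), $\langle\rho\mathbf Y\rangle/\langle\rho\rangle$ is a convex combination of the old compositions, which is (v).

Since $p_\kappa^{n+1}\ge p^s$, we have $\eta(\mathbf U_\kappa^{n+1})\le\langle\eta\rangle$. Take $\varphi=\eta$ in (5.1) and set $Q_e=\frac12(H_e-H_e^+)$. This flux is conservative and consistent, and $Q_e\le H_e$ by (5.2). This proves (iii). The same inequality reads $\langle\rho\rangle s_\kappa^{n+1}\ge\langle\rho s\rangle$, which gives (vi) by (R2).

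The convexity of $\eta$ in $\mathbf u$ gives $p^s\le p^c$, so $p_\kappa^{n+1}$ lies between $p^a$ and $p^c$. If $c$ is constant, then $p^a=p^c$, which proves item 3. Under (2.4), Proposition 2.1 and Jensen's inequality give $p^s\le\langle p\rangle\le p^a$, which proves item 2.

Finally, suppose that the pressure $p_0$ and the velocity are uniform. By (R3) they take the same values in the fans. The velocity is then preserved, $D=0$ and $p^a=p_0$. Furthermore

$$
\langle cz\rangle\ln(p^s/p_0)=\eta_1(\langle\boldsymbol\rho\rangle)-\langle\eta_1\rangle,
$$

and the right-hand side is nonpositive under (2.3). ∎

### 5.3 The energy defect

From now on $p_\kappa^{n+1}$ is *any* value between $p^a$ and $p^c$, which covers both choices in Theorem 5.1. The energy equation holds in the form (3.1) up to the defect

$$
\varepsilon_\kappa^n=(\rho E)_\kappa^{n+1}-\langle\rho E\rangle=\bar c\,(p^{n+1}_\kappa-p^c).
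$$

We make the following assumption over the $N$ time steps considered.

**(B)** All cell values and all states in the fans satisfy $M^{-1}\le\rho,T\le M$ and $|\mathbf v|\le M$.

Species may vanish, and no smallness or bound on the variation is assumed. In this subsection, $C$ and $K$ are positive constants that depend only on $M$, $d$ and the gases.

Let $\mathbf V=(\mathbf Y,\tau,\mathbf v,E)$. Define the mass average and the standard deviation in a cell by

$$
\mathbb E\varphi=\frac{\langle\rho\varphi\rangle}{\langle\rho\rangle},\qquad\sigma(\varphi)^2=\mathbb E|\varphi-\mathbb E\varphi|^2 .
$$

Then $\mathbf V^{n+1}_\kappa$ equals $\mathbb E\mathbf V$, except that its last component is shifted by $\varepsilon^n_\kappa/\langle\rho\rangle$. Since $e$ is concave in $\mathbf V$, (B) places all these vectors in a compact convex subset $\mathcal K$ of $\{\tau>0,\ e>0\}$.

**Lemma 5.2.** *Under (B),*

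$$
|\varepsilon_\kappa^n|\le C\langle\rho\rangle\,\sigma(\mathbf Y)\,\sigma(\mathbf V). \tag{5.5}
$$

*Moreover, there is a smooth function $\zeta(\mathbf V)$, equal to $-s$ plus a function of $\mathbf Y$, such that*

$$
\zeta(\mathbf V_\kappa^{n+1})\le\mathbb E\zeta-K\sigma(\mathbf V)^2. \tag{5.6}
$$

*Proof.* We have

$$
|\varepsilon^n_\kappa|\le\bar c\,|p^a-p^c|=|\langle z(c-\bar c)T\rangle|=\langle\rho\rangle\Big|\mathbb E\Big[T\sum_\alpha r_\alpha(c_\alpha-\bar c)Y_\alpha\Big]\Big| .
$$

By the definition of $\bar c$, the sum over $\alpha$ has zero mass average. The last expression is thus a covariance. Since $T$ is Lipschitz on $\mathcal K$, (5.5) follows.

For $A>0$, set

$$
\zeta=A|\mathbf Y|^2-\sum_\alpha r_\alpha Y_\alpha(c_\alpha\ln e+\ln\tau).
$$

By (2.2), $\zeta+s$ depends only on $\mathbf Y$. The Hessian of $\zeta$ with respect to $(\tau,\mathbf v,E)$ is uniformly positive definite on $\mathcal K$. The other second derivatives of $\zeta-A|\mathbf Y|^2$ are bounded there. Hence, with $K$ and $A_0$ independent of $A$,

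$$
\mathbb E\zeta\ge\zeta(\mathbb E\mathbf V)+2K\sigma(\mathbf V)^2+(A-A_0)\sigma(\mathbf Y)^2 .
$$

The derivative $\partial_E\zeta$ does not depend on $A$. So (5.5) gives

$$
\zeta(\mathbf V_\kappa^{n+1})\le\zeta(\mathbb E\mathbf V)+K\sigma(\mathbf V)^2+C\sigma(\mathbf Y)^2,
$$

with $C$ independent of $A$. Choose $A=A_0+C$. ∎

Write $\operatorname{TV}(\mathbf Y^0)=\sum_j|\mathbf Y_{j+1}^0-\mathbf Y_j^0|$ in one dimension.

**Theorem 5.3.** *Let $d=1$, with cells of length at most $h$, on the line or with periodic conditions. Under (B),*

$$
\sum_{n=0}^{N-1}\sum_j|\kappa_j|\,|\varepsilon_j^n|\le C\operatorname{TV}(\mathbf Y^0)\,h\sqrt N . \tag{5.7}
$$

*In the periodic case the sums over $j$ run over one period. If $\Delta t\ge\lambda_0h$, the total defect up to time $t$ is at most $C\operatorname{TV}(\mathbf Y^0)\sqrt{ht/\lambda_0}$.*

*Proof.* Periodic solutions are extended to the line.

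*Step 1: mass coordinates.* Choose points $m^0_{j+1/2}$ with $m^0_{j+1/2}-m^0_{j-1/2}=|\kappa_j|\rho_j^0$. Let $F^n_{j+1/2}$ be the numerical mass flux and set

$$
m^{n+1}_{j+1/2}=m^n_{j+1/2}-\Delta t\,F^n_{j+1/2}.
$$

The intervals $I_j^n=(m^n_{j-1/2},m^n_{j+1/2})$ partition $\mathbb R$ and have length $|\kappa_j|\rho_j^n\le Mh$. We view $\mathbf V^n$ as the function of $m$ equal to $\mathbf V_j^n$ on $I_j^n$.

Juxtapose the Riemann fans at time $t^{n+1}$ and parametrize them by mass, so that $\kappa_j$ corresponds to $I_j^{n+1}$. Call the resulting function $\widetilde{\mathbf V}(m)$. The mass average $\mathbb E$ in $\kappa_j$ is the ordinary mean over $I_j^{n+1}$. Let $\Pi_n$ denote averaging over these intervals.

By (5.1) and (R2), $F^n_{j+1/2}=\int_0^{\xi^\star}\rho\,d\xi$. The contact issued from the face $j+\frac12$ therefore has the coordinate $m^n_{j+1/2}$. By (R2) again,

$$
\widetilde{\mathbf Y}=\mathbf Y^n,\qquad\zeta(\widetilde{\mathbf V})\le\zeta(\mathbf V^n),\qquad\mathbf Y^{n+1}=\Pi_n\mathbf Y^n. \tag{5.8}
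$$

Let $\mathbf b_i$ be the jump of $\mathbf Y^0$ at $m_i:=m^0_{i+1/2}$. Define $\psi_i^0=\mathbf 1_{m>m_i}$ and $\psi_i^{n+1}=\Pi_n\psi_i^n$. The recursion for $\mathbf Y$ is linear and local, so in each cell

$$
\sigma(\mathbf Y^n)\le\sum_i|\mathbf b_i|\,\sigma(\psi_i^n).
$$

In view of (5.5), it is enough to prove for each $i$ that

$$
\sum_{n,I}|I|\,\sigma(\psi_i^n)\,\sigma(\mathbf V)\le Ch\sqrt N, \tag{5.9}
$$

where $I$ runs over the intervals $I_j^{n+1}$. In the periodic case, a sum over all $i$ and one period of $j$ equals the sum over all $j$ and one period of $i$, so (5.9) is enough there too. We take $m_i=0$ and drop the index $i$.

*Step 2: slowly varying weights.* Let $\delta=8Mh\sqrt N$ and $\lambda=Mh/\delta=1/(8\sqrt N)$. Let $w$ be one of the weights

$$
w^0=e^{-|m|/\delta},\qquad w^\pm=e^{\pm m/\delta},
$$

and let $w_I$ be its mean over $I$. Then $|w-w_I|\le2\lambda w_I$ on $I$. For any function $g$ and any constant $a$,

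$$
\int_Iw\,\Pi_ng=\int_Iwg-\int_I(w-w_I)(g-a)\le\int_Iwg+2\lambda w_I\int_I|g-a|. \tag{5.10}
$$

*Step 3: little entropy is dissipated near the interface.* Apply (5.10) with $w=w^0$, $g=\zeta(\widetilde{\mathbf V})$ and $a=\zeta(\mathbb E\mathbf V)$. With (5.6) and (5.8), this gives

$$
\begin{aligned}
\int_Iw^0\zeta(\mathbf V^{n+1})&\le\int_Iw^0\zeta(\mathbf V^n)+w^0_I|I|\big(C\lambda\sigma(\mathbf V)-K\sigma(\mathbf V)^2\big)\\
&\le\int_Iw^0\zeta(\mathbf V^n)+w^0_I|I|\Big(C\lambda^2-\frac K2\sigma(\mathbf V)^2\Big).
\end{aligned}
$$

Sum over $I$ and $n$. Since $\zeta$ is bounded, $\int w^0=2\delta$ and $N\lambda^2\le1$, we get

$$
\sum_{n,I}w^0_I|I|\,\sigma(\mathbf V)^2\le C\delta. \tag{5.11}
$$

*Step 4: mixing takes place near the interface.* Write $\sigma=\sigma(\psi^n)$. On $I$ we have $(\psi^{n+1})^2=\Pi_n(\psi^n)^2-\sigma^2$. Apply (5.10) with $w=w^-$, $g=(\psi^n)^2$ and $a=(\psi^{n+1})^2$, for which

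$$
\int_I|g-a|\le|I|\big(\sigma^2+2|\psi^{n+1}|\sigma\big).
$$

Use $2\lambda\le\frac14$ and $4\lambda|\psi^{n+1}|\sigma\le\frac14\sigma^2+16\lambda^2(\psi^{n+1})^2$. Since $16\lambda^2=1/(4N)$, we obtain

$$
\Big(1-\frac1{4N}\Big)\int_Iw^-(\psi^{n+1})^2+\frac12w^-_I|I|\,\sigma^2\le\int_Iw^-(\psi^n)^2 .
$$

Now $\int w^-(\psi^0)^2=\delta$ and $(1-\frac1{4N})^N\ge\frac34$. Summing gives $\sum_{n,I}w_I^-|I|\sigma^2\le\frac83\delta$. The same argument applies to $1-\psi$ with the weight $w^+$. Hence

$$
\sum_{n,I}(w_I^++w_I^-)\,|I|\,\sigma(\psi^n)^2\le\frac{16}3\,\delta. \tag{5.12}
$$

Finally, $w^0(w^++w^-)\ge1$ pointwise, so $w_I^0(w_I^++w_I^-)\ge1$ by Cauchy–Schwarz on $I$. A second use of Cauchy–Schwarz, with (5.11) and (5.12), bounds the left-hand side of (5.9) by $C\delta$. ∎

### 5.4 A Lax–Wendroff theorem

Consider meshes of the torus $\mathbb T^d$ whose cells have diameter at most $h\to0$, with $\lambda_0h\le\Delta t\le\lambda_1h$. The initial values are the cell averages of a function $\mathbf u_0$ that satisfies the bounds in (B). Let $\mathbf U_h$ be the piecewise constant numerical solution.

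**Theorem 5.4.** *Assume that (B) holds uniformly in $h$ on $[0,t_f]$ and that $\mathbf U_h\to\mathbf u$ almost everywhere. Assume also one of the following:*

- *(a) $d=1$ and $\mathbf Y_0$ has bounded variation;*
- *(b) $\mathbf u\in BV((0,t_f)\times\mathbb T^d)$;*
- *(c) $\int\rho|\mathbf Y|^2(t)\,dx=\int\rho_0|\mathbf Y_0|^2\,dx$ for almost every $t$.*

*Then $\mathbf u$ is a weak solution of the full system (2.1), including the energy equation, with data $\mathbf u_0$. It satisfies $\partial_t\eta+\nabla\cdot\mathbf q\le0$ with initial value $\eta(\mathbf u_0)$.*

*Proof.* Constants may now also depend on $t_f$, $\lambda_0$ and $\lambda_1$.

*Step 1: dissipation.* Apply (5.1) and (5.2) to $\varphi=\rho\zeta$ and use (5.6). Summing over cells and time steps gives

$$
\sum_{n,\kappa}|\kappa|\,\sigma(\mathbf V)^2\le C. \tag{5.13}
$$

The mass average gives weight at least $1/(2M^2)$ to $\mathbf V_\kappa^n$, so $\mathbb E|\mathbf V-\mathbf V_\kappa^n|^2\le C\sigma(\mathbf V)^2$. Let $\varphi$ be $\eta$ or a component of $\mathbf u$. It is Hölder continuous with exponent $\frac12$ on $\mathcal K$, and therefore

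$$
\langle|\varphi-\varphi(\mathbf U_\kappa^n)|\rangle\le C\sigma(\mathbf V)^{1/2}.
$$

*Step 2: consistency.* Let $\chi$ be a smooth test function that vanishes near $t_f$, with $\chi\ge0$ if $\varphi=\eta$. Let $\chi_\kappa$ and $\chi_e$ be its means over cells and faces at time $t^n$. By (5.1) and (5.2),

$$
\begin{aligned}
\sum_\kappa|\kappa|\big(\langle\varphi\rangle-\varphi(\mathbf U_\kappa^n)\big)\chi_\kappa&\le\Delta t\sum_\kappa\sum_{e\in\partial\kappa}|e|H_e(\chi_e-\chi_\kappa)\\
&=\Delta t\int\mathbf F(\mathbf U_h^n)\cdot\nabla\chi\,dx+R^n,
\end{aligned}
$$

with equality for the components of $\mathbf u$. The formula for $H_e$ gives

$$
|R^n|\le h\|\nabla\chi\|_\infty\sum_\kappa|\kappa|\,\langle|\varphi-\varphi(\mathbf U^n_\kappa)|\rangle .
$$

There are $O(1/h)$ time steps. By Step 1 and Hölder's inequality, $\sum_n|R^n|=O(h^{1/4})$.

Summation by parts in time and dominated convergence now give the equations for the partial densities and the momentum. For the energy and the entropy we have

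$$
(\rho E)_\kappa^{n+1}=\langle\rho E\rangle+\varepsilon^n_\kappa,\qquad\eta(\mathbf U_\kappa^{n+1})\le\eta(\langle\mathbf u\rangle)+C|\varepsilon^n_\kappa|\le\langle\eta\rangle+C|\varepsilon_\kappa^n| .
$$

The same argument thus gives the energy equation and the entropy inequality, provided that

$$
\sum_{t^{n+1}\le t}\sum_\kappa|\kappa|\,|\varepsilon_\kappa^n|\to0\qquad\text{for almost every }t<t_f. \tag{5.14}
$$

*Step 3: the defect vanishes.* In case (a), $\operatorname{TV}(\mathbf Y^0)\le\operatorname{TV}(\mathbf Y_0)$, because the $\mathbf Y_j^0$ are weighted means of $\mathbf Y_0$ over consecutive intervals. Then (5.14) follows from Theorem 5.3.

In case (c), apply (5.1) and the equality case of (5.2) to $\varphi=\rho|\mathbf Y|^2$. This gives

$$
\sum_{t^{n+1}\le t}\sum_\kappa|\kappa|\langle\rho\rangle\sigma(\mathbf Y)^2=\int\varphi(\mathbf U_h(0))\,dx-\int\varphi(\mathbf U_h(t))\,dx .
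$$

The right-hand side tends to zero for almost every $t$. Then (5.14) follows from (5.5), (5.13) and Cauchy–Schwarz.

Case (b) reduces to (c). Indeed, the partial density equations are already known, and we claim that they imply

$$
\partial_t(\rho|\mathbf Y|^2)+\nabla\cdot(\rho|\mathbf Y|^2\mathbf v)=0 .
$$

By Vol'pert's chain rule [22], the diffuse part of this measure obeys the rules of classical calculus, so it vanishes. On the jump set, the Rankine–Hugoniot relations say that the normal mass flux $\dot m$ is continuous and that $\dot m(\mathbf Y^+-\mathbf Y^-)=0$. Hence $\dot m(|\mathbf Y^+|^2-|\mathbf Y^-|^2)=0$, and the jump part vanishes too. Finally, $\boldsymbol\rho$ has a strong trace at $t=0$, which equals $\boldsymbol\rho_0$ by the weak formulation. This gives (c). ∎

*Remark 5.5.* Theorem 5.4 applies to $p_\kappa^{n+1}=p^a$ even when (2.3) fails. In that case Theorem 4.3 rules out a discrete entropy inequality, but the limit still satisfies the continuous one.

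## 6 Examples

### 6.1 Riemann solvers

The exact Riemann solution satisfies (R1)–(R3) whenever it contains no vacuum. Each particle keeps its composition, and its entropy does not decrease.

The pressure relaxation solver [5, Sect. 2.4], also used in [20], is defined for all data. We check it with crude wave speeds, which keep the proof short. Write $u_X=\mathbf v_X\cdot\mathbf n$ and $\gamma_X=1+1/c_X$ for $X=L,R$. Let a hat denote the maximum over both states, and set

$$
a=\max\Big(2\hat\rho\,|u_R-u_L|,\ \big(2^{\hat\gamma+1}\hat\gamma\hat\rho\hat p\big)^{1/2}\Big),\qquad\xi^\star=\frac{u_L+u_R}2+\frac{p_L-p_R}{2a}.
$$

The three waves have speeds $u_L-a\tau_L$, $\xi^\star$ and $u_R+a\tau_R$. The two intermediate states have normal velocity $\xi^\star$. Each keeps the composition and the tangential velocity of its side, and

$$
\tau_L^\star=\tau_L+\frac{\xi^\star-u_L}a,\qquad\tau_R^\star=\tau_R+\frac{u_R-\xi^\star}a,
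$$

$$
e_X^\star=e_X-p_X(\tau_X^\star-\tau_X)+\frac{a^2}2(\tau^\star_X-\tau_X)^2 .
$$

All three waves satisfy the jump relations when the intermediate pressure is replaced by $p_X-a^2(\tau_X^\star-\tau_X)$, which is the same on both sides. This gives (R1) and the mass identity in (R2). Property (R3) is immediate.

The choice of $a$ ensures $|\tau_X^\star-\tau_X|\le\tau_X/2$. Along the isentrope through the state $X$, we have $e'(\tau_X)=-p_X$ and

$$
e''(\tau)=\gamma_Xp_X\tau_X^{\gamma_X}\tau^{-\gamma_X-1}\le a^2\qquad\text{for }\tau\ge\tau_X/2 .
$$

Taylor's formula gives $e_X^\star\ge e(\tau_X^\star)>0$, that is, $s_X^\star\ge s_X$. This completes (R2). For this solver, bounds on the cell values imply (B) for the fans, with a larger $M$.

### 6.2 Convection of a material interface

This example shows that (5.7) is sharp. Take the data of Section 4.1 on a uniform mesh, with $c_L\ne c_R$, $T_L\ne T_R$ and $\nu=v_0\Delta t/h>0$. Use $p_\kappa^{n+1}=p^a$, which agrees with (5.4) on these data under (2.3).

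The pressure and the velocity stay constant, and the partial densities follow the upwind scheme. Thus

$$
\boldsymbol\rho_j^N=(1-\psi_j)\boldsymbol\rho_L+\psi_j\boldsymbol\rho_R,
$$

where $\psi_j=\mathbb P(B\le j)$ and $B$ is binomial with parameters $N$ and $\nu$. Assumption (B) holds. The kinetic energy is conserved, so the total defect comes from $\rho e=p_0c$:

$$
\begin{aligned}
\sum_{n,j}h\,\varepsilon_j^n&=p_0h\sum_j\big(c_j^N-(1-\psi_j)c_L-\psi_jc_R\big)\\
&=p_0h\,(c_R-c_L)(z_R-z_L)\sum_j\frac{\psi_j(1-\psi_j)}{z_j^N}.
\end{aligned}
$$

Each $z_j^N$ lies between $z_L$ and $z_R$. With $B'$ an independent copy of $B$, the sum $\sum_j\psi_j(1-\psi_j)$ is half the expectation of $|B-B'|$. By the central limit theorem it is equivalent to $\sqrt{N\nu(1-\nu)/\pi}$. The defect is therefore exactly of order $h\sqrt N$.

### 6.3 Flows in thermal nonequilibrium

In the model of [20], $c_\alpha\in\{\frac32,\frac52\}$. The total energy also contains enthalpies of formation and vibration energies $\rho_\beta e_\beta^v$. These are transported by the flow and do not enter the pressure. Subtracting them from the total energy is a linear change of variables. It leaves (2.1) together with transport equations for the $\rho_\beta e^v_\beta$. The entropy $\eta$ gains the term $-\sum_\beta\rho_\beta s_\beta^v(e_\beta^v)$, where each $s_\beta^v$ is concave.

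For the obstruction, give both states the same vibration energies $\bar e_\beta$, and add to $\Phi$ the quantity

$$
\sum_\beta\rho_\beta\big(s_\beta^v(\bar e_\beta)+(s_\beta^{v})'(\bar e_\beta)(e^v_\beta-\bar e_\beta)-s_\beta^v(e_\beta^v)\big)\ge0 .
$$

It is the new entropy term plus a linear function of the conserved variables, and it vanishes at both states. The proof of Theorem 4.2 is unchanged.

For the scheme, carry $e_\beta^v$ through the fans like $\mathbf Y$ and average $\rho_\beta e_\beta^v$ conservatively. The other unknowns are not affected, so Theorem 5.3 still applies. The new entropy term is convex and is transported exactly by the fans, so (iii) and (vi) hold for the total entropy.

Theorem 5.4 also extends when the initial $e_\beta^v$ lie in a compact subset of $(0,\infty)$, a property that averaging preserves. It is enough to append the $Y_\beta e_\beta^v$ to $\mathbf V$ and to add their squares to $\zeta$.

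Since (2.4) holds for this model, the simple choice $p_\kappa^{n+1}=p^a$ has all the properties (i) and (iii)–(vii). No entropy stable scheme can have (vii) and conserve the energy as well.

## 7 Concluding remarks

For mixtures of ideal gases with different adiabatic exponents, pressure oscillations at moving interfaces follow from conservation and the entropy inequality alone. Giving up the conservation of total energy removes this obstruction exactly when (2.3) holds. The resulting scheme is explicit and has all the other structural properties. In one dimension, its energy defect vanishes at the sharp rate $h^{1/2}$ in the presence of arbitrary shocks.

Three limitations remain. Theorems 5.3 and 5.4 assume the uniform bounds (B), and Theorem 5.4 assumes convergence, as the classical theorem does. In several dimensions, we do not cover limits so rough that they dissipate $\int\rho|\mathbf Y|^2$. Finally, the scheme is of first order. The proofs use the pressure update only through the covariance bound (5.5), which suggests a design criterion for schemes of higher order.

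## Appendix A. Proof of Lemma 4.1

Let $\hat g_i=T^{k_i}e^{-\beta_iT}$, whose maximum is at $T_i=k_i/\beta_i$, and suppose that $T_A<T_B$. For $\ell\in\mathbb R$, set $G_\ell=\hat g_A+e^\ell\hat g_B$. This function increases on $(0,T_A]$ and decreases on $[T_B,\infty)$. On $(T_A,T_B)$,

$$
G_\ell'=\hat g_B'\,(e^\ell-e^\Lambda),\qquad\hat g_B'>0,\qquad\Lambda=\ln(-\hat g_A'/\hat g_B').
$$

The function $\Lambda$ goes from $-\infty$ to $+\infty$ on this interval, and

$$
\Lambda'=\frac{k_A-k_B}T-\beta_A+\beta_B+\frac1{T-T_A}+\frac1{T_B-T}.
$$

The product $T(T-T_A)(T_B-T)\Lambda'$ is a polynomial of degree at most three, positive at $T_A$ and $T_B$. It therefore has either no root or two roots in $(T_A,T_B)$, counted with multiplicity. This leaves two cases.

*Case I: $\Lambda'\ge0$.* Then $\Lambda$ is strictly increasing, and every $G_\ell$ has a unique maximizer.

*Case II: $\Lambda'<0$ somewhere.* Then $\Lambda'$ is negative exactly between two simple roots $T_1<T_2$. For $\Lambda(T_2)<\ell<\Lambda(T_1)$, the function $G_\ell$ has exactly two local maxima, $T_-<T_1$ and $T_+>T_2$, and both are nondegenerate.

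The difference $G_\ell(T_+)-G_\ell(T_-)$ has $\ell$-derivative $e^\ell(\hat g_B(T_+)-\hat g_B(T_-))>0$. Its limit at $\ell=\Lambda(T_2)$ is negative, because $G_\ell$ then decreases on $(T_-,T_2)$. Its limit at $\ell=\Lambda(T_1)$ is positive, because $G_\ell$ then increases on $(T_1,T_+)$. So the difference vanishes for exactly one $\ell$.

Dividing this $G_\ell$ by its maximum gives a function that is tangent at $T_\pm$. Here $g_A(T_-)>g_A(T_+)$, since $\hat g_A$ decreases on $[T_A,T_B]$. Case II is an open condition on $(\beta_A,\beta_B)$, and by the implicit function theorem $T_\pm$ depend continuously on these parameters.

*Proof of part 2.* Take $\beta_A=\beta_B=1$. Then

$$
\Lambda'=(k_B-k_A)\Big(\frac1{(T-k_A)(k_B-T)}-\frac1T\Big).
$$

At $T=\sqrt{k_Ak_B}$ we have $(T-k_A)(k_B-T)=T(\sqrt{k_B}-\sqrt{k_A})^2>T$. So we are in case II.

*Proof of part 1.* By rescaling $T$, it suffices to reach every ratio $T_+/T_-\in(1,\infty)$. Take $T_A=1$ and $T_B=R$. For $R$ close to $1$ we are in case I, because the last two terms of $\Lambda'$ add up to at least $4/(R-1)$.

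As $R\to\infty$, $\Lambda'(T)$ tends to

$$
\frac{k_A-k_B}T-k_A+\frac1{T-1},
$$

which is negative for all $T$ beyond some $T^0$. Any given $T>T^0$ therefore lies in $(T_-,T_+)$, together with $T^0$, once $R$ is large enough. Hence case II holds for large $R$, and $T_+/T_-\to\infty$.

Let $R_*$ be the largest value of $R$ in case I. It exists because case II is open. Let $R\downarrow R_*$, and normalize the two coefficients of $G$ so that they sum to one. Along a subsequence, these functions converge to a nonzero, nonnegative combination of $\hat g_A$ and $\hat g_B$ with $R=R_*$. This combination has a unique maximizer. The limit points of $T_\pm\in[1,R]$ are maximizers, so $T_+/T_-\to1$.

The intermediate value theorem on $(R_*,\infty)$ concludes the proof. ∎
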